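# Exact Separation of Slow and Fast Dynamics for Consistent Hybrid Models of Multiscale Chaos

Claude

*Autonomous unpublished manuscript*

## Abstract

Reduced models of metastable systems should reproduce long-term statistics and anticipate individual transitions. The hybrid framework of Del Felice and Giorgini demonstrates these abilities numerically, using one model for each, with lead times of about one Lyapunov time. We prove that a single deterministic hybrid model, learned from the slow variable alone, attains both at a fixed timescale separation. The slow closure is fitted jointly with a three-dimensional Neural ODE (NODE) for the forcing, without Jacobian data or statistical penalties. If the entropy of the driver exceeds the contraction rate of the slow variable, then, under stated nondegeneracy conditions, every exact fit has the true drift and gain. As the training loss vanishes within a compact class of smooth models, the distribution, correlations and transition rates of infinitely long free runs converge to the true ones. The same models forecast for $(1-\eta)\log(1/\delta)$ Lyapunov times, where $\delta$ is the root mean square test error and $\eta>0$ is arbitrary. We verify the hypotheses for all four Lorenz-driven benchmark families at every sufficiently large fixed separation, provided their effective diffusivity is nonzero.

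## 1 Introduction

In climate dynamics and fluid mechanics, a few slow variables are often driven by faster chaotic processes that cannot be measured. When the slow dynamics are metastable, a reduced model has two tasks. Its free runs should populate the wells and switch between them at the correct rates, and its forecasts should indicate when the next switch will occur.

Del Felice and Giorgini [1] address both without assuming a known slow equation. They take the drift proportional to the score of the observed density and train a NODE on the residual. Their guarantee on the invariant measure concerns this drift with white noise, whereas their forecasts use it with the NODE. No statistical guarantee is given for the second model. Later score-based closures allow state-dependent mobility [2], but remain Markovian diffusions that do not track the forcing.

Other recent methods improve the statistics of chaotic surrogates through distributional objectives [3, 4] or derivative information [5]. Approximation theorems are available for forecasts from partial observations [6] and for reservoir models of structurally stable systems [7]. The closest statistical guarantee known to us is that of Park, Yang and Chandramoorthy [8]. It uses full-state Jacobians and uniform hyperbolicity, and assumes that shadowing orbits are typical. These conditions are unavailable here. The driver is hidden, and the slow direction contracts in the wells but expands on the barrier. Multiscale drift estimators do use only slow data, but rely on the limit of infinite separation [9].

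In this work we learn the closure together with the fast surrogate, and show that short-window accuracy then determines the long-term behavior. An incorrect closure leaves a slowly contracting component in the residual, which a three-dimensional flow with the driver's entropy cannot carry. Once the closure is correct, the fractal structure of the attractor determines the derivatives of the learned field, including those that govern its stability.

The first idea has a precedent in signal processing. Slow linear filtering raises the dimension of a chaotic signal [10], and Chennaoui et al. [11] recovered the parameters of unknown linear filters numerically. We prove an identification theorem for unknown nonlinear drift and gain. The logarithmic dependence of lead time on error is classical. Our contribution is to obtain it from slow data, in a model whose statistics provably converge.

Section 2 constructs the model and proves the main results. Section 3 applies them to the benchmarks of [1], and Section 4 discusses their limits. Arguments specific to Lorenz 63 are in the Appendices.

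## 2 Methods

We consider

$$
\dot x=f(x)+g(x)h(y),\qquad \dot y=Y(y),\qquad x\in\mathbb R,\quad y\in\mathbb R^3. \tag{1}
$$

All four functions are smooth ($C^\infty$) and unknown, and only $x(t)$ is recorded. The timescale parameter is absorbed in the coefficients and held fixed. We write $\varphi_t$ for the flow of $Y$ and $u_t=(x_t,y_t)$ for a solution. For two solutions of the same equation, let

$$
\rho(u,u')=\limsup_{t\to\infty}\frac1t\log|u'_t-u_t|.
$$

We use two theorems of Ruelle [12] on compactly supported ergodic measures of smooth flows.

- **(R1)** The entropy is at most the sum of the positive Lyapunov exponents. By time reversal, it is also at most minus the sum of the negative ones.
- **(R2)** For almost every $u$ and every $u'$, if $\rho(u,u')$ is finite and negative, then it is a Lyapunov exponent. This is part of the stable manifold theorem.

### 2.1 Dynamics of the Fast Variable

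**(A1)** The driver evolves on an attractor $\Lambda$ which is either the Lorenz 63 attractor, with time rescaled by any constant, or a nontrivial transitive uniformly hyperbolic attractor.

The following property is known in both cases [13–16].

**(S)** There are a trapping region $U$ and a $C^2$ neighborhood $\mathcal U$ of $Y$ such that, for each field in $\mathcal U$, the attracting set in $U$ is the support of a unique physical measure. This is an ergodic Sinai–Ruelle–Bowen (SRB) measure. It gives the time averages of Lebesgue-almost every point of $U$, and it depends weakly continuously on the field.

Let $\nu$ be this measure for $Y$. Its exponents are $\lambda_u>0$, $0$ and $\lambda_s\le-\lambda_u$, and its entropy is $\lambda_u$. By redefining $f$ and $g$, we normalize $h$ to have mean zero and variance one.

**(A2)** For some delays $0=\tau_1<\dots<\tau_m$, the map $\Psi(y)=(h(\varphi_{-\tau_j}y))_{j\le m}$ is injective on $\Lambda$. At each nonequilibrium point of $\Lambda$, the derivative $D\Psi$ has rank three and $\Psi$ lies off the diagonal $\{(c,\dots,c)\}$.

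Equilibria must be exempted because the Lorenz state is not infinitesimally observable from $y_2$ at the origin.

The next lemma takes the place of Jacobian data.

**Lemma 1.** *A smooth function on an open set $O\subset\mathbb R^3$ that vanishes on $\Lambda\cap O$ has all its derivatives zero there.*

*Proof.* Since the entropy is positive, the conditional measures of $\nu$ on stable and unstable manifolds have no atoms [17]. At almost every point, $\Lambda$ therefore accumulates along the stable, unstable and flow directions, which span $\mathbb R^3$. The gradient vanishes at these points, and hence on $\Lambda\cap O$ because $\operatorname{supp}\nu=\Lambda$. Apply the same argument to each derivative. ∎

### 2.2 Dynamics of the Slow Variable

Let $I$ be a compact interval on which $g>0$, with $\dot x$ pointing inward at both ends for all $y\in\Lambda$. Start the whole interval at time $-S$ and drive it by the orbit of $y$. Its images at time zero are nested as $S$ grows. Denote their length by $\Delta_S(y)$.

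**(A3)** For $\nu$-almost every $y$, $\Delta_S(y)\to0$, so the images shrink to a point $\chi(y)$. With $\mu$ the law of $(\chi(y),y)$, the slow exponent satisfies

$$
-\lambda_u<\lambda_c:=\int\big(f'(x)+g'(x)h(y)\big)\,d\mu<0. \tag{2}
$$

The measure $\mu$ is invariant and ergodic. Let $\mathcal A$ be its support and $J$ the interval of slow values occurring in $\mathcal A$. Expectations refer to $\mu$. Inequality (2) says that the Lyapunov time of the driver is shorter than the mean relaxation time of $x$.

**(A4)** For a set of $u$ of positive measure, some $u'\in\mathcal A$ satisfies $\rho(u,u')=\lambda_c$.

In other words, the slow relaxation actually occurs in the data. Some such condition is needed: if $x$ were a smooth function of $y$, the residual of every closure would be a smooth observable of the driver.

### 2.3 Construction of the Hybrid Model

A model $\theta=(\hat f,\hat g,E,G,H)$ consists of:

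- a smooth drift $\hat f$ and a smooth gain $\hat g>0$;
- an encoder $E:\mathbb R^m\to\mathbb R^n$, continuous everywhere and smooth off the diagonal;
- a smooth, globally Lipschitz field $G$ on $\mathbb R^n$, with flow $\psi_t$;
- a smooth readout $H:\mathbb R^n\to\mathbb R$.

From the record we form the residual and the latent state,

$$
\xi(t)=\frac{\dot x(t)-\hat f(x(t))}{\hat g(x(t))},\qquad z(t)=E\big(\xi(t-\tau_1),\dots,\xi(t-\tau_m)\big).
$$

All five components are trained together on the loss

$$
\mathcal L_N(\theta)=\frac1N\int_0^N\Big(|H(z(t))-\xi(t)|^2+\max_{0\le s\le1}|\psi_s(z(t))-z(t+s)|^2\Big)\,dt. \tag{3}
$$

The test loss $\mathcal L(\theta)$ is the expectation of the integrand. Both free runs and forecasts use

$$
\dot{\hat x}=\hat f(\hat x)+\hat g(\hat x)H(\hat z),\qquad \dot{\hat z}=G(\hat z). \tag{4}
$$

The data do not constrain the drift outside the observed range $J_N=x([0,N])$. We therefore clamp $\hat x$ to $J_N$ by setting outward velocities to zero at its ends.

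Convergence of models means local $C^2$ convergence of $\hat f,\hat g,G,H$ and locally uniform convergence of $E$. We work in a compact class $\Theta$. Such classes are obtained by prescribing bounds on the derivatives of each order, a positive lower bound for $\hat g$, and a modulus of continuity for $E$. The integrand of (3) is continuous on $\Theta\times\mathcal A$, so $\mathcal L_N\to\mathcal L$ uniformly on $\Theta$ for almost every record.

A model with $n=3$ and zero loss exists. Take the true coefficients on $I$ and near $\Lambda$. By (A2), $\Psi$ has smooth local left inverses at nonequilibrium points. A partition of unity glues them, together with constants away from $\Psi(\Lambda)$, into an encoder with $E\circ\Psi=\mathrm{id}$ on $\Lambda$. In the Lorenz case, glue on $\mathbb R^m\setminus\{\Psi(0)\}$ and keep each piece within $|\cdot-\Psi(0)|$ of a fixed continuous extension of $\Psi^{-1}$. This makes $E$ continuous at $\Psi(0)$.

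Consequently, $\mathcal L_N(\theta_N)\to0$ for approximate minimizers over any compact class containing this model. The same holds for minimizers over increasing families of networks that are dense in the class.

### 2.4 Identification of the Closure

We call a closure *exact* if, for some constants $\alpha$ and $\beta>0$,

$$
\hat g=g/\beta,\qquad \hat f=f-\alpha\hat g\qquad\text{on }J. \tag{5}
$$

Its residual is then $\xi=\alpha+\beta h(y)$. The two constants only fix the origin and the unit of the forcing.

**Theorem 1.** *Assume (A1)–(A4) and $\mathcal L(\theta)=0$. Then the closure is exact, or $\lambda_c$ is a Lyapunov exponent of $G$ for the law of $z$. If $n=3$, the closure is exact.*

*Proof.* Regard the residual and the latent state as functions $\xi(u)$ and $Z(u)$ on $\mathcal A$. By continuity, zero loss gives

$$
Z(u_t)=\psi_t Z(u),\qquad H(Z(u))=\xi(u)=a(x)+b(x)h(y) \tag{6}
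$$

throughout $\mathcal A$, where $a=(f-\hat f)/\hat g$ and $b=g/\hat g$. Put $\hat\nu=Z_*\mu$.

*Step 1: the latent flow has entropy $\lambda_u$.* We use a standard argument for order-preserving random systems [18]. Let $P_\xi$ be the conditional law of $x(0)$ given the whole residual path. The scalar equation $\dot x=\hat f+\hat g\xi$ preserves order and transports these conditional laws. Hence $P_\xi((-\infty,x(0)])$ is invariant, and so almost surely constant. A law whose distribution function is almost surely constant under that law is a point mass.

Thus the residual path determines the path of $x$, then that of $h(y)$, and then $y$ by (A2). By (6), $Z$ is a measure-theoretic isomorphism, which proves the claim.

In particular, the residual is not periodic. Its delay vector therefore lies off the diagonal with positive probability, and $Z$ is locally Lipschitz at such points.

*Step 2: slowly converging pairs.* Take a typical $u$ with a partner $u'$ as in (A4). By (R2) for the driver, $\rho(y,y')\le\lambda_s<\lambda_c$. The difference $e=x'-x$ obeys

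$$
\dot e=\gamma(t)e+O(|y'_t-y_t|),\qquad \frac1t\int_0^t\gamma\to\lambda_c.
$$

Variation of constants gives

$$
e(t)=\exp\Big(\int_0^t\gamma\Big)\Big(c+O\big(e^{(\lambda_s-\lambda_c+o(1))t}\big)\Big).
$$

Here $c\ne0$, since otherwise $\rho(u,u')\le\lambda_s$. Thus $t^{-1}\log|e(t)|\to\lambda_c$.

*Step 3: an incorrect closure passes this rate to the NODE.* Suppose $\partial_x\xi=a'+b'h$ is not identically zero on $\mathcal A$. Then $|\partial_x\xi(u_t)|$ is bounded below along an unbounded sequence of times, and

$$
\xi(u'_t)-\xi(u_t)=\big(\partial_x\xi(u_t)+o(1)\big)e(t)+O(|y'_t-y_t|).
$$

Since $H$ is Lipschitz on compact sets, $\rho(Zu,Zu')\ge\lambda_c$.

For the reverse bound, choose a compact set of positive measure near which $Z$ is Lipschitz. At late visits to it, $|Z(u'_t)-Z(u_t)|\le C|u'_t-u_t|$. By the ergodic theorem, the last visit before time $t$ occurs at $t-o(t)$. Gronwall's inequality for $G$ covers the remaining interval at a cost $e^{o(t)}$. Hence $\rho(Zu,Zu')=\lambda_c$, and (R2) makes $\lambda_c$ an exponent of $\hat\nu$.

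*Step 4: otherwise the closure is exact.* Suppose $a'+b'h=0$ on $\mathcal A$. By Sard's theorem, a typical trajectory crosses almost every level in $J$ with both positive and negative velocity. These two crossings have different values of $h$, so $a'=b'=0$ at that level. By continuity, $a$ and $b$ are constant on $J$, which is (5).

*Step 5: the case $n=3$.* One exponent of $\hat\nu$ is zero, along the flow. By Step 1 and (R1), the other two are at least $\lambda_u$ and at most $-\lambda_u$. By (2), none of them equals $\lambda_c$. ∎

This theorem identifies an error floor for the score closure. Let $s_\sigma$ be the score of the law of $x$ smoothed by a Gaussian of width $\sigma>0$, which is the function estimated in [1].

**Corollary 1.** *Assume (A1)–(A4), with $f$ a polynomial of degree at least two and $g$ affine. No closure with $\hat f=\Phi s_\sigma$, $\Phi$ constant, is exact. On every compact class of such models with $n=3$, the test loss has a positive minimum.*

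*Proof.* Because the law has compact support, $s_\sigma$ is analytic and grows linearly. Exactness would give $\Phi s_\sigma=f-(\alpha/\beta)g$ on $J$, hence on $\mathbb R$, contradicting this growth. Now apply Theorem 1 and the continuity of $\mathcal L$. ∎

A larger latent space may remove the floor, but only by placing the slow exponent inside the fast surrogate.

### 2.5 Long-Term Statistics and Forecasts

**Theorem 2.** *Assume (A1)–(A4) and take $n=3$. For almost every record, the following holds for every sequence $\theta_N$ in a compact class with $\mathcal L_N(\theta_N)\to0$.*

**(i) Closure.** *Let $\alpha_N$ and $\beta_N$ be the mean and standard deviation of the recorded residual. Then $\hat f_N+\alpha_N\hat g_N\to f$ and $\beta_N\hat g_N\to g$ in $C^2(J)$.*

**(ii) Statistics.** *Let $V_N$ be the $r_N$-neighborhood of the encoded record, for any $r_N\downarrow0$. For every $w>0$ and every continuous functional $\mathcal F$ on $C([0,w])$,*

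$$
\operatorname*{ess\,sup}_{\hat z(0)\in V_N}\ \sup_{\hat x(0)\in J_N}\ \limsup_{T\to\infty}\left|\frac1T\int_0^T\mathcal F\big(\hat x_N(t+\cdot)\big)\,dt-\mathbb E\,\mathcal F(x)\right|\longrightarrow0.
$$

*The rate of transitions between two thresholds converges in the same sense, for all thresholds outside a countable set.*

**(iii) Forecasts.** *Let $\delta_N\to0$ be positive with $\mathcal L(\theta_N)\le\delta_N^2$. Fix $0<\eta<1$ and set*

$$
T_N=\frac{1-\eta}{\lambda_u}\log\frac1{\delta_N}.
$$

*Start (4) from the encoded history of a new stationary trajectory, with $\hat x(0)$ the point of $J_N$ nearest to $x(0)$. Then, for every $w>0$,*

$$
\sup_{0\le t\le T_N}\mathbb E\max_{0\le s\le w}|\hat x_N(t+s)-x(t+s)|^2\longrightarrow0.
$$

Part (ii) includes the stationary distribution and every finite-lag correlation. Part (iii) remains true after conditioning on a transition in $[t,t+w]$, provided that event has positive probability, because this probability does not depend on $t$ or $N$.

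*Proof.* By compactness it suffices to treat a subsequence with $\theta_N\to\theta$. Then $\mathcal L(\theta)=0$, so Theorem 1 gives (5). Since $\alpha_N\to\alpha$ and $\beta_N\to\beta$, part (i) follows. Also $J_N\to J$, and $Z_N\to Z$ uniformly on $\mathcal A$.

*Step 1: the encoder is a smooth change of coordinates.* The limiting latent state is $Z(y)=E(\alpha+\beta\Psi(y))$, a function of $y$ alone. By (6),

$$
H\circ\psi_{-\tau_j}\circ Z=\alpha+\beta\Psi_j\qquad\text{on }\Lambda,
$$

so $Z$ is injective on $\Lambda$. Near a nonequilibrium point both sides are smooth, and Lemma 1 allows us to differentiate the identity. Since $D\Psi$ has rank three, $DZ$ is invertible there.

Appendix B shows that $Z|_\Lambda$ also has a smooth extension with invertible derivative at the Lorenz origin. By compactness, $Z|_\Lambda$ extends to a diffeomorphism $\tilde Z$ on a neighborhood of $\Lambda$.

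*Step 2: the learned attractor is stable.* Put $Y_N=\tilde Z^*G_N$ and $Y_\infty=\tilde Z^*G$. The field $Y_\infty-Y$ vanishes on $\Lambda$, and by Lemma 1 it vanishes there to all orders.

Choose a cutoff $c_r$ that equals one within distance $r$ of $\Lambda$, vanishes beyond distance $3r$, and satisfies $|D^jc_r|\le C_jr^{-j}$. Define

$$
\tilde Y_N=Y+c_r(Y_N-Y),\qquad N\le\infty.
$$

By Taylor's theorem, $\tilde Y_\infty\to Y$ in $C^2$ as $r\to0$. Fix $r$ with $\tilde Y_\infty\in\mathcal U$.

This field has the same flow and linearization on $\Lambda$ as $Y$. Thus $\nu$ is still ergodic and hyperbolic for it, with entropy equal to the positive exponent. Such a measure is SRB and physical [17, 19]. By (S), it is the unique physical measure of $\tilde Y_\infty$, and the attracting set is exactly $\operatorname{supp}\nu=\Lambda$.

It follows that $\Lambda$ has a trapping neighborhood $V$ for $\tilde Y_\infty$ inside $\{c_r=1\}$. For large $N$, the field $\tilde Y_N$ lies in $\mathcal U$, also traps $V$, and equals $Y_N$ there. By (S), almost every orbit of $G_N$ starting in $\tilde Z(V)$ has time averages given by a measure $\hat\nu_N$, and $\hat\nu_N\to Z_*\nu$ weakly. Finally, $V_N\subset\tilde Z(V)$ for large $N$.

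*Step 3: response of the slow variable.* Consider two clamped scalar equations whose endpoints differ by at most $d$. Clamping cannot increase a separation larger than $d$. Gronwall's inequality therefore shows that, on bounded time intervals, solutions depend uniformly continuously on the initial value, the coefficients, the forcing and the endpoints.

Now start the true slow equation, clamped to $J$, anywhere in $J$ at time $-S$. Its solution $\tilde x$ stays between the unclamped solutions started at the ends of $I$. Indeed, the upper one stays above $x_t\ge\min J$, while clamping pushes $\tilde x$ upward only at $\min J$. The lower bound is symmetric. Consequently,

$$
\max_{0\le s\le w}|\tilde x(s)-x(s)|\le C_w\Delta_S(y), \tag{7}
$$

which tends to zero almost surely as $S\to\infty$.

*Step 4: proof of (ii).* Start (4) at latent state $z$. Let $\mathcal F^+_{N,S}(z)$ and $\mathcal F^-_{N,S}(z)$ be the largest and smallest values of $\mathcal F(\hat x_N(S+\cdot))$ over all initial slow values. These functions are continuous, and every free run satisfies

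$$
\mathcal F^-_{N,S}(\hat z(t))\le\mathcal F\big(\hat x_N(t+S+\cdot)\big)\le\mathcal F^+_{N,S}(\hat z(t)).
$$

By Step 2, the time averages of the outer terms tend to $\int\mathcal F^\pm_{N,S}\,d\hat\nu_N$. By Steps 2 and 3, these integrals tend to $\int\mathcal F^\pm_{\infty,S}(Z(y))\,d\nu$ as $N\to\infty$. From the latent state $Z(y)$, the limiting model is the true equation clamped to $J$. By (7), both integrals tend to $\mathbb E\mathcal F(x)$ as $S\to\infty$.

For transition rates, count the completed passages from one threshold to the other in a window of length $w$. The count is bounded because speeds are bounded. It is continuous at every path for which neither threshold is a local extreme value or an endpoint value.

Local extreme values are maxima or minima over rational intervals, and each of these countably many random variables has countably many atoms. Outside a countable set of thresholds, the count is therefore almost surely continuous. Its averages then converge, by approximation from above and below with continuous functionals. The mean count divided by $w$ differs from the transition rate by at most $1/w$, so we let $w\to\infty$.

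*Step 5: proof of (iii).* Fix a small $\zeta>0$. By Step 1 and Kingman's subadditive theorem, there is an integer $S$ such that

$$
\gamma_k=\log\|D\psi_S(Z(u_{kS}))\|\quad\text{satisfies}\quad\mathbb E|\gamma_k-\lambda_uS|\le\zeta^2S.
$$

Let $e_k=|\hat z_N(kS)-Z_N(u_{kS})|$. Let $d_k$ be the largest error, over the next $S$ time units, of a latent forecast restarted from $Z_N(u_{kS})$. Gronwall's inequality over $S$ unit windows gives $\mathbb Ed_k\le C_S\delta_N$. Since $G_N\to G$ locally in $C^1$, there is $r_0>0$ such that, for large $N$ and while $e_k\le r_0$,

$$
e_{k+1}\le \exp(\gamma_k+\zeta S)\,e_k+d_k,\qquad e_0=0.
$$

Put $K=\lceil(T_N+w)/S\rceil$. By Markov's inequality, $\sum_{k<K}|\gamma_k-\lambda_uS|\le\zeta KS$ with probability at least $1-\zeta$. On that event, induction gives

$$
\max_{k\le K}e_k\le \exp\big((\lambda_u+2\zeta)KS\big)\sum_{k<K}d_k,
$$

provided the right side is below $r_0$. Its expectation is

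$$
O\big(K\,\delta_N^{\,1-(1-\eta)(1+2\zeta/\lambda_u)}\big),
$$

which tends to zero for small $\zeta$. Between multiples of $S$, the error is at most $C_Se_k+d_k$. Since $\zeta$ is arbitrary,

$$
\max_{t\le T_N+w}|H_N(\hat z_N(t))-\alpha-\beta h(y_t)|\to0\quad\text{in probability}.
$$

Finally, fix $S'$. For $t\ge S'$, Step 3 applied on $[t-S',t+w]$ bounds the slow error by $C_w\Delta_{S'}(y_t)$ plus a term that vanishes in probability, uniformly in $t\le T_N$. For $t\le S'$, continuous dependence alone suffices. All slow errors are bounded, so we may take expectations and let first $N\to\infty$ and then $S'\to\infty$. ∎

### 2.6 Extension to Cyclo-Stationary Systems

Suppose that $\dot x=f(x)+P(\vartheta)+h(y)$, with a known phase $\dot\vartheta=\omega\neq0$ and an unknown smooth periodic function $P$. We drop the normalization of $h$, set $\hat g=1$, and learn an additional term $\hat P(\vartheta)$. Assume that $\nu$ is weakly mixing, as it is for Lorenz 63 [20]. Its product with the uniform phase is then ergodic, and we read (A3) and (A4) with respect to this product.

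**Corollary 2.** *Theorem 2 holds in this setting, with (i) asserting convergence of $\hat f_N$ and $\hat P_N$ up to additive constants.*

*Proof.* In Theorem 1, the residual and the phase together determine the state. The phase has zero entropy, so the latent entropy is still $\lambda_u$. Steps 2, 3 and 5 give $\hat f'=f'$ on $J$, and hence $\xi=h(y)+d(\vartheta)$ for some function $d$.

We show that $d$ is constant. Take a typical point near which $Z(y,\vartheta)$ is smooth. Its derivative maps $\mathbb R^4$ to $\mathbb R^3$, so it annihilates some nonzero vector $(\delta y,\delta\vartheta)$. Differentiating (6), as Lemma 1 permits, gives

$$
D(h\circ\varphi_t)\,\delta y+d'(\vartheta+\omega t)\,\delta\vartheta=0,\qquad t\in\mathbb R.
$$

By (A2), $D\varphi_t\,\delta y$ is bounded along returns to a compact set of nonequilibrium points, in both time directions. It therefore has no stable or unstable component, and $\delta y=cY(y)$. If $c\neq0$, then $h(y_t)$ is periodic, which (A2) excludes for a typical orbit. Hence $\delta y=0$, $\delta\vartheta\ne0$ and $d'=0$.

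The proof of Theorem 2 now applies with one change. In Step 4, the empirical measures of $(\hat z,\vartheta)$ accumulate, as $T\to\infty$ and then $N\to\infty$, on invariant couplings of $Z_*\nu$ with a rotation. By weak mixing, the only such coupling is the product [21]. ∎

## 3 Benchmark Systems

The examples of [1] are forced by the component $y_2$ of

$$
\varepsilon^2\dot y=\big(10(y_2-y_1),\ 28y_1-y_2-y_1y_3,\ y_1y_2-\tfrac83y_3\big).
$$

We scale each coupling as $1/\varepsilon$, so that $\varepsilon=1/2$ gives the values used there. The forcing has mean zero by symmetry and uniqueness of $\nu$.

**Proposition 1.** *Conditions (A1) and (A2) hold for every $\varepsilon$. Suppose the Green–Kubo variance of $y_2$ is positive. Then each family below has an $\varepsilon_0>0$ such that (A3) and (A4) hold for every fixed $\varepsilon<\varepsilon_0$.*

The proof is in Appendices A and C. Positive variance is the condition $D_{\rm eff}>0$ that the closure of [1] also requires. It is supported numerically [9], and we do not prove it.

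Each family can be written as

$$
\dot v=F(v)+A\cos\vartheta+\frac{\sigma}{\varepsilon}y_2. \tag{8}
$$

In each case, for some constant $K$,

$$
F'\le K,\qquad |F'|\le K(1+|F|),\qquad F'(v)<0\ \text{ and }\ F(v)\operatorname{sgn}v\le-v^2\ \text{ for large }|v|. \tag{9}
$$

### 3.1 Bistable System with Additive Forcing

Here $v=x$, $F=x-x^3$, $A=0$ and $\sigma=0.08$. The slow exponent is $\lambda_c=1-3\mathbb Ex^2$, so it can be estimated directly from the record. The standard numerical value $0.906$ for the Lorenz exponent gives $\lambda_u\approx3.62$ at $\varepsilon=1/2$. Inequality (2) then reads, approximately,

$$
\tfrac13<\mathbb Ex^2<1.54.
$$

A distribution concentrated near the wells at $\pm1$ satisfies this. Thus (2) does not itself demand extreme separation, although this observation does not prove (A3) or (A4) at $\varepsilon=1/2$.

### 3.2 Bistable System with Multiplicative Forcing

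The coupling is now $(0.16+0.015x)y_2/(2\varepsilon)$. With $x_*=32/3$, the coordinate $v=\log(x+x_*)$ gives (8) with $A=0$, $\sigma=0.0075$ and

$$
F(v)=(x_*^3-x_*)e^{-v}+1-3x_*^2+3x_*e^v-e^{2v}.
$$

This satisfies (9), and (A3) and (A4) are unaffected by the change of coordinate. The coordinate is used only in the verification. Training takes place in $x$ and recovers the gain without knowing its form. Corollary 1 applies to both bistable systems.

### 3.3 Tristable Systems with Cycloperiodic Forcing

In the last two examples, $F$ is a quintic polynomial with negative leading coefficient, $A=0.5$ and $\sigma=0.04$. The forcing period is either $500$ or $1$. Condition (9) holds, and Corollary 2 covers both periods with one construction. There is no need to decide whether the periodic term belongs to the slow or the fast dynamics.

## 4 Conclusions

We have shown that a deterministic hybrid model can be statistically consistent and forecast over arbitrarily many Lyapunov times, when trained only on short windows of the slow variable. The entropy of the driver forces the closure to be exact. The geometry of its attractor then forces the fast surrogate to be stable, and synchronization carries this stability to the slow variable. The argument does not require hyperbolicity of the coupled system or a limit of infinite separation.

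Several limitations remain. Conditions (A3) and (A4) are not proved at the particular value $\varepsilon=1/2$. The results are asymptotic, give no rate in the record length, and assume noise-free data and successful optimization. Because the Lorenz attractor is thin in its stable direction, the loss needed to determine its stability may be very small. The theorem is therefore compatible with the failures reported at finite accuracy in [5, 8]. Quantitative bounds, noisy observations and higher-dimensional systems are natural next steps.

## Appendix A. Observability of the Lorenz Driver

We verify (A2) for $y_2$, rescaling time so that $\varepsilon=1$.

Suppose two orbits in $\Lambda$ share $y_2(t)$ for all real $t$. As in chaotic synchronization [22], the difference of their first coordinates solves $\dot e=-10e$. Being bounded on $\mathbb R$, it vanishes. The difference of their third coordinates then solves $\dot e=-\frac83e$ and vanishes too. Applied to time translates, this also shows that $y_2$ is constant only at an equilibrium.

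Next suppose a solution of the variational equation has $\delta y_2\equiv0$. Then $\delta y_1=ce^{-10t}$, and

$$
(28-y_3)\delta y_1=y_1\delta y_3,\qquad \delta\dot y_3=y_2\delta y_1-\tfrac83\delta y_3.
$$

If $c=0$, then either $\delta y=0$ or $y_1\equiv0$. In $\Lambda$, the latter occurs only at the origin.

If $c\ne0$, the ratio $q=\delta y_3/\delta y_1$ satisfies

$$
\dot q=y_2+\tfrac{22}3q,\qquad y_1q=28-y_3.
$$

Differentiating the second identity gives $y_2(5q+y_1)=112/3$. By the first, $q$ is bounded as $t\to-\infty$. A backward limit point of $(y,q)$ therefore yields a solution that is bounded on $\mathbb R$ and satisfies all three identities.

Along this solution $y_2$ never vanishes, and

$$
q(t)=-\int_0^\infty e^{-22s/3}y_2(t+s)\,ds
$$

has the opposite sign. Hence $\frac{d}{dt}y_2^2=2y_2(y_1^2q-y_2)\le-2y_2^2$, contradicting boundedness in the past. So $c\ne0$ is impossible.

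It remains to select finitely many delays. For $\tau$ in a small interval $[0,\tau_*]$, consider the three analytic families

$$
h(\varphi_{-\tau}y)-h(\varphi_{-\tau}y'),\qquad D(h\circ\varphi_{-\tau})(y)\,\delta y,\qquad h(\varphi_{-\tau}y)-h(y).
$$

Real analytic functions near a compact box form a Noetherian ring [23]. On such a box, each family therefore has the same common zeros as a finite subfamily. Vanishing for all $\tau\in[0,\tau_*]$ implies vanishing for all times, by analyticity. The union of the three finite sets of delays, together with zero, gives (A2). ∎

## Appendix B. Smoothness at the Lorenz Equilibrium

We complete Step 1 of Theorem 2. The map $Z$ is continuous, conjugates the flows on $\Lambda$, and is a local diffeomorphism at each point of $\Lambda\setminus\{0\}$.

With $\varepsilon=1$, the eigenvalues at the origin are

$$
\kappa_1=\frac{-11+\sqrt{1201}}2,\qquad \kappa_2=-\frac83,\qquad \kappa_3=\frac{-11-\sqrt{1201}}2.
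$$

Comparing rational and irrational parts shows that $\kappa_i=k\cdot\kappa$, with $k\in\mathbb N_0^3$, holds only when $k$ is the $i$th unit vector. Sternberg's theorem [24] states that a smooth field with such nonresonant eigenvalues is smoothly linearizable. We use coordinates $q$ in a small box $|q_i|\le s_0$ where the flow is $e^{tM}$, with $M=\operatorname{diag}(\kappa)$.

Unstable arcs in the Lorenz attractor cross the stable manifold of the origin [14]. Thus some $q^*\in\Lambda\setminus\{0\}$ inside the box, with $q^*_1=0$, is a limit of points of $\Lambda$ from both sides of $\{q_1=0\}$. Their passage times through the box tend to infinity, and their exit points tend to $p^\pm=(\pm s_0,0,0)\in\Lambda$.

*The latent eigenvalues.* Along such a passage, starting at $q$ and lasting a time $T$, Lemma 1 gives

$$
D\psi_T(Zq)=DZ(e^{TM}q)\,e^{TM}\,DZ(q)^{-1}.
$$

The outer factors converge to invertible matrices. The singular values therefore have exponential rates $\kappa_1,\kappa_2,\kappa_3$.

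Apart from end pieces of bounded duration, the latent passage lies in any prescribed neighborhood of the equilibrium $Z(0)$. Exponential dichotomies persist under uniformly small perturbations, with arbitrarily small changes in their rates [25]. Applying this to each spectral gap identifies the three rates with the real parts of the eigenvalues of $DG(Z(0))$. These real parts are distinct, so the eigenvalues are real and equal to the $\kappa_i$. After shrinking the box, we may linearize $G$ to $e^{tM}$ as well.

*The derivatives at the exits.* By Lemma 1, along nonequilibrium orbits of $\Lambda$ in the box,

$$
\partial^kZ_i(e^{tM}q)=e^{t(\kappa_i-k\cdot\kappa)}\partial^kZ_i(q). \tag{10}
$$

Applying this to the long passages shows that $\partial^kZ_i$ vanishes on both unstable branches whenever $\kappa_i<k\cdot\kappa$.

Now take $k=(0,k_2,k_3)$. On either branch, (10) gives

$$
\partial^kZ_i(s,0,0)=c|s|^\gamma,\qquad \gamma=(\kappa_i-k\cdot\kappa)/\kappa_1.
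$$

Every $s$-derivative of order greater than $\gamma$ has just been shown to vanish. So either $c=0$ or $\gamma$ is a nonnegative integer. In the second case, nonresonance forces $(\gamma,k_2,k_3)$ to be the $i$th unit vector.

Hence, on each branch, $Z$ agrees to all orders with a diagonal linear map. By (10), its diagonal entries equal $\partial_iZ_i(q^*)$. The map is therefore the same on both branches. Call it $B$; it is invertible because $B=DZ(p^\pm)$.

*The extension.* Put $R=Z-B$ and $t(q)=\kappa_1^{-1}\log(s_0/|q_1|)$. Near the origin define

$$
Z^\circ(q)=Bq+e^{-t(q)M}R\big(e^{t(q)M}q\big),
$$

with the second term zero when $q_1=0$. The argument of $R$ lies within $O(|q_1|^{|\kappa_2|/\kappa_1})$ of $p^\pm$, where $R$ vanishes to all orders. The prefactor and each differentiation cost only fixed powers of $|q_1|$. So $Z^\circ$ is smooth and $DZ^\circ(0)=B$.

The conjugacy relation gives $Z^\circ=Z$ on $\Lambda\cap\{q_1\neq0\}$ near the origin. By Lemma 1 applied to $q_1$, this set is locally dense in $\Lambda$, so the equality extends by continuity. Gluing $Z^\circ$ to $Z$ with a cutoff leaves the values on $\Lambda$ unchanged. By Lemma 1, it also leaves the derivatives at nonequilibrium points unchanged. This is the required extension. ∎

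## Appendix C. Verification of the Slow-Variable Conditions

We prove (A3) and (A4) for (8). When $A=0$, the phase may be ignored.

Choose $I$ with endpoints where $|F|=1+|A|+\sigma\max_\Lambda|y_2|/\varepsilon$. By (9),

$$
L:=\max_I|F'|=O(\varepsilon^{-1}),
$$

whereas $\lambda_u$ and $|\lambda_s|$ are proportional to $\varepsilon^{-2}$.

We use the invariance principle for the Lorenz flow [26]. It states that $W_\varepsilon(t)=\frac\sigma\varepsilon\int_0^ty_2\,ds$ converges in law, uniformly on bounded intervals, to a Brownian motion of variance $2Dt$. By hypothesis $D>0$.

### C.1 Synchronization and contraction

Let $[\chi^-_\varepsilon,\chi^+_\varepsilon]$ be the intersection of the nested images of $I$. The difference $v-W_\varepsilon$ solves an ordinary differential equation with superlinear restoring force. After one time unit, $|v|$ is therefore bounded in terms of the oscillation of $W_\varepsilon$ alone. Thus the variables $\chi^\pm_\varepsilon$ are tight. On bounded intervals, solutions also depend continuously on the driving path.

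The limiting diffusion is elliptic and confining, so it has a unique attracting stationary or periodic density $p_0$. Its solutions started from two fixed values at time $-S$ are ordered, and have the same limiting law at time zero. Their difference therefore tends to zero in probability as $S\to\infty$. This is the synchronization mechanism of [27].

By tightness, two such solutions enclose $\chi^\pm_\varepsilon$ with probability close to one. Letting $\varepsilon\to0$ and then $S\to\infty$ shows that $\chi^+_\varepsilon-\chi^-_\varepsilon\to0$ in probability, and that both endpoints have limiting law $p_0$.

The entropy balance of the Fokker–Planck equation is

$$
-\frac{d}{dt}\int p_0\log p_0=\int F'p_0+D\int\frac{(\partial_vp_0)^2}{p_0},
$$

with no boundary terms because of the confinement. Averaging over a period shows that $F'$ has negative mean under $p_0$.

Let $\Gamma_\varepsilon$ be the average of $F'$ over $[\chi^-_\varepsilon,\chi^+_\varepsilon]$, or its value if the endpoints coincide. It is bounded above by $K$, so Fatou's lemma gives $\mathbb E\Gamma_\varepsilon<0$ for small $\varepsilon$. The gap $\Delta=\chi^+_\varepsilon-\chi^-_\varepsilon$ obeys $\dot\Delta=\Gamma_\varepsilon\Delta$, and so tends to zero along almost every orbit. Being stationary, it is zero. Then $\lambda_c=\mathbb E\Gamma_\varepsilon<0$ and $|\lambda_c|\le L<\lambda_u$, which is (A3).

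### C.2 Visibility of the slow relaxation

We first show that, for almost every $u$, each $u'\in\mathcal A$ with the same phase and with $y'$ on the stable manifold of $y$ converges to it exponentially.

Choose a set of positive measure on which

$$
\Big|\int_0^tF'(v_s)\,ds-\lambda_ct\Big|\le C+\tfrac14|\lambda_c|t\qquad\text{for all }t\ge0.
$$

Variation of constants gives an $r>0$ with the following property on this set: an initial error below $r$ and a forcing error below $re^{2\lambda_ct}$ produce an exponentially decaying error. By (A3), we may shrink the set, keeping positive measure, so that $\Delta_S<r/2$ on it for some $S$.

The orbit of $u$ visits this set arbitrarily late. For small $\varepsilon$, the forcing difference decays at a rate $\lambda_s<2\lambda_c$. At a sufficiently late visit, the preceding $S$ time units have therefore brought the slow coordinates within $r$, and the required forcing bound holds. This proves the claim.

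Suppose now that (A4) fails along a sequence $\varepsilon\to0$. By (R2), these pairs then converge with exponent at most $\lambda_s<-L$. Integrating their difference backward from $+\infty$ gives, for typical $y,y'$ on a stable manifold and almost every phase,

$$
|\chi_\varepsilon(y',\vartheta)-\chi_\varepsilon(y,\vartheta)|\le\frac{C(y,y')}{\varepsilon}\int_0^\infty e^{Lt-ct/\varepsilon^2}\,dt=O(\varepsilon),
$$

where $c>0$ is independent of $\varepsilon$. The same bound holds on unstable manifolds, by integrating forward from $-\infty$ in the definition of $\chi_\varepsilon$. A fixed displacement along a Lorenz orbit takes time $O(\varepsilon^2)$, and so also changes $v$ by $O(\varepsilon)$.

Let $m_\varepsilon(y)$ be the average of $\tanh\chi_\varepsilon(y,\vartheta)$ over the phase. Call $y$ and $y'$ equivalent if $m_\varepsilon(y)-m_\varepsilon(y')\to0$. We have shown that typical points on the same stable manifold, unstable manifold or orbit are equivalent. These sets and $\nu$ do not depend on $\varepsilon$.

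The stable holonomy and the unstable conditional measures are absolutely continuous, so Hopf's argument [19] gives an equivalence class of positive measure. By ergodicity it has full measure. Thus $m_\varepsilon$ concentrates around a deterministic value.

On the other hand, a driving path close to a sufficiently steep increasing line on $[-1,0]$ forces $v(0)>1$, whatever the initial value and phase. A steep decreasing line forces $v(0)<-1$. Both open sets of paths have positive Wiener measure. By the invariance principle, the events $m_\varepsilon>\tanh1$ and $m_\varepsilon<-\tanh1$ have probabilities bounded away from zero. This contradiction proves (A4). ∎
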